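\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Generating All Stationary Spacetimes through Repeated Zermelo Navigation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zermelo navigation turns one spacetime into another by adding a wind to its optical geometry. Starting from flat spacetime, it has so far produced static spherically symmetric metrics and slowly rotating metrics. In this paper, we allow the synchronization to change between navigations, and we determine how many navigations a general stationary spacetime requires. Two radial winds, given in closed form, generate the exact Kerr and Kerr-Newman metrics from flat spacetime, including their horizons and interiors. The same construction gives the Kerr-Newman-(anti-)de Sitter metric from (anti-)de Sitter spacetime. More generally, every smooth four-dimensional stationary metric is locally generated from flat spacetime by two navigations, and one is generically insufficient. Over any compact region of $\mathbb R^3$, two navigations generate its conformal class and three generate the metric itself. Finally, in dimension $n+1\ge4$, any two analytic stationary metrics are locally connected by $n+1-\lfloor(\sqrt{16n+17}-3)/2\rfloor$ navigations, and this number is optimal for every $n$.
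\end{abstract}

\maketitle

\section{Introduction}

Zermelo's problem asks for the fastest route of a ship that drifts in a wind~\cite{Zermelo}. On a Riemannian manifold with a weak, steady wind, the fastest routes are geodesics of a Randers metric~\cite{Shen}, and every Randers metric arises in this way~\cite{BRS}. Gibbons et al.~\cite{GHWW} identified these data with conformal classes of stationary spacetimes. Caponio, Javaloyes and S\'anchez~\cite{CJS} extended the identification to strong winds, which describe ergoregions and black hole interiors.

The starting point of the present paper is the work of Li and Jia~\cite{LJ}, who used this correspondence to generate spacetimes. From flat spacetime they obtained static metrics with a radial wind, and the Kerr and Kerr-de Sitter metrics to first order in the spin with a mixed wind. They asked what navigation on Randers spaces would produce, whether exact rotating metrics can be reached as in the Newman-Janis algorithm~\cite{NJ}, and whether the method extends below the horizon.

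There is a known difficulty. Navigation on the optical space of a spherically symmetric seed gives conformally flat slices. Such slices of the Kerr spacetime have been excluded under various perturbative or asymptotic hypotheses~\cite{GP,VK,DLMO}. Adding a second wind does not help by itself, since successive winds simply add~\cite{HS}. However, the sum of winds is no longer the whole effect if an exact one-form is added to the Randers metric between the two navigations. This operation, which is already used in Ref.~\cite{LJ}, only resynchronizes the clocks. Navigation on a Euclidean metric modified by an exact form has also appeared in the study of flag curvature~\cite{Feng}.

The aim of this paper is to find all spacetimes generated by repeated navigation, and the least number of steps required. The answer is that every stationary spacetime is generated locally. In four dimensions two steps suffice, and in general both are needed. We also find the optimal number in every higher dimension for analytic metrics. The three questions of Ref.~\cite{LJ} are answered along the way.

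Two other lines of work describe curved metrics as deformations of a flat one. The river model~\cite{HL} writes Doran's form of the Kerr metric~\cite{Doran} in terms of a flow and an additional twist, and Visser and Liberati~\cite{VL} argued by counting functions that a conformal version of this form is general. The flat deformation theorem~\cite{LS,LC} makes an analytic metric locally flat by rescaling it on two complementary planes. Neither deformation is a navigation, whereas below we use winds alone.

The remaining sections are arranged in the following way. Sec.~\ref{sec:nav} defines repeated navigation and reduces it to a condition on a foliation. Sec.~\ref{sec:rot} constructs the rotating black holes. Sec.~\ref{sec:four} treats general four-dimensional metrics, and Sec.~\ref{sec:num} determines the optimal number of navigations. Sec.~\ref{sec:con} discusses the results and their limits. We set $G=c=1$, and products of one-forms are symmetrized.

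\section{Zermelo navigation on stationary spacetimes}
\label{sec:nav}

\subsection{Zermelo/Randers/spacetime triangle}

Let $S$ be an $n$-dimensional manifold. By a stationary metric on $\mathbb R\times S$ we mean
\begin{equation}
\label{adm}
g=-N^2dt^2+\gamma_{ij}(dx^i-W^idt)(dx^j-W^jdt),
\end{equation}
where the lapse $N>0$, the Riemannian metric $\gamma$ and the wind $W$ are smooth and independent of $t$. Any spacetime has this form near a point where a Killing field is nonzero.

The Zermelo data are $(h,W)$ with $h=\gamma/N^2$. The wind is weak if $\lambda=1-h(W,W)>0$, that is, if $\partial_t$ is timelike. In this case~\cite{GHWW}
\begin{equation}
g=N^2\lambda\left[-(dt-\beta)^2+\alpha^2\right],\qquad
\alpha_{ij}=\frac{\lambda h_{ij}+W_iW_j}{\lambda^2},\qquad
\beta_i=-\frac{W_i}{\lambda},
\end{equation}
where $W_i=h_{ij}W^j$, and the optical metric is the Randers metric $\alpha+\beta$. Where the wind is not weak, Eq.~\eqref{adm} remains regular and $(h,W)$ is a wind Riemannian structure~\cite{CJS}.

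\subsection{Navigation and gauge transformation}

A \emph{navigation} with a vector field $Y$ on $S$ is the substitution $dx^i\to dx^i-Y^idt$, or
\begin{equation}
(N,\gamma,W)\longrightarrow(N,\gamma,W+Y).
\end{equation}
If $W$ and $W+Y$ are weak, this is Shen's navigation on the Randers space $\alpha+\beta$. If $W=0$, it is the construction of Ref.~\cite{LJ}, including the conformal factor chosen there.

A \emph{gauge transformation} is a new time $T=t+\Phi(x)$ with spacelike level sets. It acts on the Randers data by $\beta\to\beta+d\Phi$. The spacetime is unchanged, but $N$ and $\gamma$ change, and so does the effect of the next navigation. Both operations preserve the density
\begin{equation}
\mathcal V=N\,\vol_\gamma,
\end{equation}
because their Jacobians equal one.

We say that $g$ is \emph{generated from a seed $g'$ by $k$ navigations} if $k$ navigations take $g'$, restricted to an open subset of its space, to $g$. Gauge transformations and changes of spatial coordinates are allowed before, between and after them.

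\subsection{Changing the spatial metric}

We first determine what one navigation can do to the spatial metric when it is followed by a gauge transformation.

\begin{lemma}
\label{lem:step}
Let $(N',\gamma',W')$ be stationary data, and let $\gamma$ be a Riemannian metric such that
\begin{equation}
\gamma-\gamma'=2\sigma\,d\Phi
\end{equation}
for a one-form $\sigma$ and a function $\Phi$. Then one navigation and one gauge transformation produce a spacetime with spatial metric $\gamma$. On any relatively compact subset of $S$, its wind can be made weak.
\end{lemma}

\begin{proof}
Use $\gamma'$ for norms and for raising indices. Put $B=1+\langle\sigma,d\Phi\rangle$ and consider
\begin{equation}
\label{quad}
|d\Phi|^2\mu^2-2B\mu+|\sigma|^2-N'^2=0 .
\end{equation}
Since $\det\gamma/\det\gamma'=B^2-|\sigma|^2|d\Phi|^2$, the reduced discriminant is
\begin{equation}
D=B^2+|d\Phi|^2\left(N'^2-|\sigma|^2\right)=\frac{\det\gamma}{\det\gamma'}+N'^2|d\Phi|^2>0 .
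\end{equation}
We choose the root
\begin{equation}
\mu=\frac{B-\sqrt D}{|d\Phi|^2}=\frac{|\sigma|^2-N'^2}{B+\sqrt D}.
\end{equation}
The first expression is smooth where $d\Phi\ne0$. The second is smooth near the zeros of $d\Phi$, where $B=1$.

Navigate to the total wind $X=\mu\,d\Phi-\sigma$. Equation~\eqref{quad} gives $|X|^2=N'^2+2\mu$, so the new spacetime metric is
\begin{equation}
\gamma'-2(\mu\,d\Phi-\sigma)\,dt+2\mu\,dt^2 .
\end{equation}
On a level set of $T=t-\Phi$ we have $dt=d\Phi$, and this metric restricts to $\gamma'+2\sigma\,d\Phi=\gamma$.

The squared norm of the Killing field is $2\mu$, which is negative if $|\sigma|<N'$. On a relatively compact set we achieve this by replacing $(\sigma,\Phi)$ with $(\sigma/c,c\Phi)$ for a large constant $c$.
\end{proof}

\subsection{Repeated navigation}

Iterating the last construction gives the criterion used in the rest of the paper.

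\begin{lemma}
\label{lem:leaf}
Let $g$ and $g'$ be stationary metrics on $\mathbb R\times S$ with $\mathcal V=\mathcal V'$. Suppose that $\gamma$ and $\gamma'$ induce the same metric on the level sets of a submersion $z:S\to\mathbb R^l$. Then $g$ is generated from $g'$ by $l+1$ navigations. On any relatively compact subset, all intermediate spacetimes can be chosen to have weak wind.
\end{lemma}

\begin{proof}
Let $\xi_a$ and $\xi'_a$ be the lifts of $\partial/\partial z^a$ orthogonal to the level sets for $\gamma$ and $\gamma'$, respectively. For $0\le i\le l$, define a Riemannian metric $\gamma^{(i)}$ by declaring three subspaces mutually orthogonal:
\begin{itemize}
\item the tangent space of the level set, with the common metric;
\item the span of $\xi_1,\dots,\xi_i$, with the metric $\gamma$;
\item the span of $\xi'_{i+1},\dots,\xi'_l$, with the metric $\gamma'$.
\end{itemize}
Then $\gamma^{(0)}=\gamma'$ and $\gamma^{(l)}=\gamma$. Moreover, $\gamma^{(i)}$ and $\gamma^{(i-1)}$ agree on $\ker dz^i$, so their difference has the form $2\sigma_i\,dz^i$.

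Applying Lemma~\ref{lem:step} $l$ times, we reach the spatial metric $\gamma$. The lapse is then $N$, because $\mathcal V$ is preserved. A final navigation changes the wind to $W$.
\end{proof}

In particular, if the seed and the target have timelike Killing fields, every step is an ordinary navigation between Randers metrics.

\section{Radial vector fields and rotating metric}
\label{sec:rot}

\subsection{Rotating metric}

Let $\chi=\Lambda/3$, assume $\Xi=1+\chi a^2>0$, and let $\mathcal Q(r)$ be a smooth real function. We write
\begin{equation}
\rho^2=r^2+a^2\cos^2\theta,\quad
\Delta_\theta=1+\chi a^2\cos^2\theta,\quad
\Delta_0=(r^2+a^2)(1-\chi r^2),\quad
\Delta=\Delta_0-r^2\mathcal Q^2 ,
\end{equation}
and consider the metric
\begin{equation}
\label{BL}
g=-\frac{\Delta}{\rho^2}\vartheta^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\varpi^2,
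\end{equation}
where
\begin{equation}
\vartheta=\frac{\Delta_\theta\,dt-a\sin^2\theta\,d\phi}{\Xi},\qquad
\varpi=\frac{a(1-\chi r^2)\,dt-(r^2+a^2)\,d\phi}{\Xi}.
\end{equation}
For $\mathcal Q^2=2M/r-Q^2/r^2$, this is the Kerr-Newman-(anti-)de Sitter metric. For $\chi=0$ and arbitrary $\mathcal Q$, it is the G\"urses-G\"ursey metric~\cite{GG}, the Newman-Janis transform of the static metric with $-g_{tt}=g^{rr}=1-\mathcal Q^2$.

The identity
\begin{equation}
\label{id}
(r^2+a^2)\Delta_\theta-a^2(1-\chi r^2)\sin^2\theta=\Xi\rho^2
\end{equation}
shows that for $\mathcal Q=0$ the metric~\eqref{BL} reduces to
\begin{equation}
\label{seed}
g_0=-\frac{(1-\chi r^2)\Delta_\theta}{\Xi}dt^2+\frac{\rho^2}{\Delta_0}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{r^2+a^2}{\Xi}\sin^2\theta\,d\phi^2 .
\end{equation}
This is static Minkowski or (anti-)de Sitter spacetime in spheroidal coordinates~\cite{GLPP}, and it will be the seed.

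Next we pass to the horizon-penetrating coordinates of Refs.~\cite{Doran,LinSoo}. Where $\Delta_0>0$, substitute
\begin{equation}
dt\to dt+(r^2+a^2)f\,dr,\qquad d\phi\to d\phi+a(1-\chi r^2)f\,dr,\qquad f=-\frac{r\mathcal Q}{\Delta\sqrt{\Delta_0}} .
\end{equation}
This fixes $\varpi$ and, by Eq.~\eqref{id}, sends $\vartheta$ to $\vartheta+\rho^2f\,dr$. The first two terms of Eq.~\eqref{BL} become
\begin{equation}
-\frac{\Delta_0}{\rho^2}\vartheta^2+\frac{\rho^2}{\Delta_0}\left(dr+\frac{r\mathcal Q\sqrt{\Delta_0}}{\rho^2}\vartheta\right)^2,
\end{equation}
which is regular at $\Delta=0$. Thus $g$ is obtained from $g_0$ by the single substitution
\begin{equation}
\label{sub}
dr\to dr-v\,(dt-ab^2d\phi),\qquad
v=-\frac{r\mathcal Q\sqrt{\Delta_0}\,\Delta_\theta}{\Xi\rho^2},\qquad
b=\frac{\sin\theta}{\sqrt{\Delta_\theta}} .
\end{equation}
For $a\neq0$ this is not a navigation, since $dt-ab^2d\phi$ is not proportional to the differential of a time function.

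\subsection{Two radial vector fields}

The one-form in Eq.~\eqref{sub} is nevertheless a combination of two such differentials. Define
\begin{equation}
p=b\cos\phi,\qquad q=b\sin\phi,\qquad \tau=t+apq .
\end{equation}
These functions are smooth on the whole sphere, including the poles. Since $b^2d\phi=p\,dq-q\,dp$, for any constant $\kappa\ne0$ we have
\begin{equation}
\label{split}
dt-ab^2d\phi=d\tau-2ap\,dq=\frac{2ap}{\kappa}\,d(\tau-\kappa q)+\left(1-\frac{2ap}{\kappa}\right)d\tau .
\end{equation}
This suggests the following two times and winds:
\begin{equation}
\label{winds}
\left\{
\begin{aligned}
T_1&=\tau-\kappa q, & Y_1&=\frac{2ap}{\kappa}\,v\,\frac{\partial}{\partial r},\\
T_2&=\tau, & Y_2&=\left(1-\frac{2ap}{\kappa}\right)v\,\frac{\partial}{\partial r}.
\end{aligned}
\right.
\end{equation}

\begin{theorem}
\label{thm:rot}
Let $I\subset(0,\infty)$ be an open interval on which $\mathcal Q$ is smooth. If $\chi>0$, assume also $I\subset(|a|/2,\chi^{-1/2})$. Then the metric~\eqref{BL}, extended by Eq.~\eqref{sub}, is generated from $g_0$ by two navigations over all of $I\times S^2$. Over any compact subinterval, the navigations can be taken to be~\eqref{winds} with $|\kappa|$ small enough.
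\end{theorem}

\begin{proof}
We first check that the level sets of $\tau$ are spacelike for $g_0$. This requires $|d(apq)|<1$ in the optical metric $h_0$ of $g_0$. Using $1-b^2=\Xi\cos^2\theta/\Delta_\theta$ and $\partial_\theta b^2=2\Xi\sin\theta\cos\theta/\Delta_\theta^2$, we find
\begin{equation}
\label{norm}
|d(apq)|^2_{h_0}=\frac{a^2(1-\chi r^2)\,b^2(1-b^2)}{\rho^2}\sin^22\phi+\frac{a^2(1-\chi r^2)\,b^2}{r^2+a^2}\cos^22\phi .
\end{equation}
The second coefficient is less than one because $b\le1$ and $\Xi r^2>0$. If $\chi>0$, the first is at most $a^2/(4r^2)<1$. If $\chi\le0$, then $1-b^2\le\cos^2\theta$ and $-\chi a^2<1$, so $a^2(1-\chi r^2)(1-b^2)<\rho^2$. The first coefficient is therefore less than one in both cases.

The substitution~\eqref{sub} has unit Jacobian and fixes $d\tau$. Hence the level sets of $\tau$ are also spacelike for $g$, and the two metrics have the same $\mathcal V$. By Eq.~\eqref{split}, the metrics that they induce on these level sets differ by $2\sigma\,dq$, where
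\begin{equation}
\sigma=\frac{2ap\,v\rho^2}{\Delta_0}\,(dr+ap\,v\,dq).
\end{equation}
Lemma~\ref{lem:step}, followed by one more navigation, proves the first assertion.

On a compact subinterval, $T_1$ also has spacelike level sets when $|\kappa|$ is small. The functions $t$, $T_1$ and $T_2$ differ by functions of the angles only. A navigation with a radial wind in either time therefore changes $dr$ and fixes $dt$, $d\theta$ and $d\phi$. In particular, it preserves the norms of $dT_1$ and $dT_2$. The two navigations~\eqref{winds} together give $dr\to dr-Y_1^r\,dT_1-Y_2^r\,dT_2$, which is Eq.~\eqref{sub} by Eq.~\eqref{split}.
\end{proof}

Neither wind has an azimuthal component. For $\chi=0$, this gives a real counterpart of the Newman-Janis algorithm. The wind $-\mathcal Q\,\partial_r$ that generates a static metric in Ref.~\cite{LJ} is replaced by its spheroidal version $v\,\partial_r$. This is divided into two parts, which act in different synchronizations.

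\subsection{Kerr and Kerr-Newman metrics}

For $\chi=0$ and $\mathcal Q^2=2M/r$, the seed is flat and
\begin{equation}
p=\sin\theta\cos\phi,\qquad q=\sin\theta\sin\phi,\qquad v=-\frac{\sqrt{2Mr(r^2+a^2)}}{\rho^2}.
\end{equation}
The result is the exact Kerr metric in Doran's form,
\begin{equation}
g_K=-dt^2+\frac{\rho^2}{r^2+a^2}\left[dr-v\,(dt-a\sin^2\theta\,d\phi)\right]^2+\rho^2d\theta^2+(r^2+a^2)\sin^2\theta\,d\phi^2 .
\end{equation}
Theorem~\ref{thm:rot} generates it on the whole region $r>0$, for every $a$.

Since $\cos^2\theta/\rho^2\le1/(r^2+a^2)$, both $|d(pq)|$ and $|dq|$ are at most $(r^2+a^2)^{-1/2}$. The radial winds~\eqref{winds} are thus valid for $r^2>2|a\kappa|+\kappa^2$. For $a\neq0$, the choice $\kappa=2a$ is particularly simple:
\begin{equation}
Y_1=p\,v\,\frac{\partial}{\partial r},\qquad Y_2=(1-p)\,v\,\frac{\partial}{\partial r},\qquad r^2>8a^2 .
\end{equation}
The intermediate metric then has $g_{tt}=-1+2Mrp^2/\rho^2$. Its wind is weak wherever that of the Kerr metric is weak.

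For the Kerr-Newman metric with $M>0$, we take $I=(Q^2/2M,\infty)$. At a horizon $2Mr-Q^2=r^2+a^2>0$, so $I$ contains both horizons.

\subsection{Kerr-Newman-(anti-)de Sitter metric}

For $\chi<0$, the same interval contains every horizon, because $2Mr-Q^2=\Delta_0>0$ there. For $\chi>0$, suppose that $\Delta$ has positive roots $r_-\le r_+\le r_c$, and let $\Sigma$ be their sum. Comparing coefficients gives
\begin{equation}
a^2+Q^2=\chi r_-r_+r_c\Sigma,\qquad \chi r_c\Sigma<1-\chi a^2 .
\end{equation}
Hence $|a|<r_+$ and $\chi r_c^2<1$. We can therefore choose $I$ to contain the event and cosmological horizons.

One further navigation generates the seed from flat spacetime. Given $A(r)$ and a positive function $H(r)>A(r)$, the generalized Painlev\'e-Gullstrand time~\cite{LinSoo}, defined by $dT=dt+A^{-1}\sqrt{1-A/H}\,dr$, gives
\begin{equation}
-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2=-H\,dT^2+\frac1H\left(dr+\sqrt{H(H-A)}\,dT\right)^2+r^2d\Omega^2 .
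\end{equation}
On the right-hand side, $A$ appears only in the wind. With a common $H$, any two metrics of this form are one navigation apart. Thus the exact Kerr-Newman-(anti-)de Sitter metric is generated from flat spacetime by three navigations. The same formula takes Schwarzschild to Reissner-Nordstr\"om with a real wind, a route that is unavailable in the static synchronization~\cite{LJ}.

\section{General four-dimensional stationary metric}
\label{sec:four}

We now drop all assumptions on the spatial symmetry. No field equations are imposed.

\begin{theorem}
\label{thm:four}
Let $g$ be a smooth stationary metric on $\mathbb R\times S$, with $\dim S=3$.
\begin{enumerate}
\item[(a)] Near every point of $S$, $g$ is generated from Minkowski spacetime by two navigations.
\item[(b)] If $S$ is open in $\mathbb R^3$ and $C\subset S$ is compact, then near $C$ a conformal multiple of $g$ is generated from Minkowski spacetime by two navigations.
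\item[(c)] Near the same set $C$, $g$ itself is generated from Minkowski spacetime by three navigations.
\end{enumerate}
In each case the intermediate spacetimes have weak wind.
\end{theorem}

By Lemma~\ref{lem:leaf}, we must match both the metrics on a family of leaves and the density $\mathcal V$. We place the Minkowski leaves in null hypersurfaces, which reduces the matching of $\mathcal V$ to a quadrature.

\subsection{Local generation}

The first step is to find a slice foliated by flat surfaces. We obtain them by perturbing the horospheres of hyperbolic space.

Choose coordinates centered at the given point and put $g_s=g_{\mu\nu}(sx)\,dx^\mu dx^\nu$. For $s>0$, a dilation identifies $s^2g_s$ with $g$, while at $s=0$ the coefficients are constant. In this constant metric, take a unit spacelike hyperboloid tangent to $t=0$ at the origin. Near the origin it is a graph over $S$. It has half-space coordinates $(\xi^1,\xi^2,\zeta)$, with the origin at $(0,0,1)$ and with induced metric $(|d\xi|^2+d\zeta^2)/\zeta^2$. Let $\gamma_s$ be the metric that $g_s$ induces on this fixed hypersurface.

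Let $\mathbb D$ be a small closed disk centered at $\xi=0$. For $c$ near $1$ and small $f\in C^{2,1/2}(\mathbb D)$ vanishing on $\partial\mathbb D$, let $K(s,c,f)$ be the Gaussian curvature of the surface $\zeta=c+f(\xi)$ in $\gamma_s$. By the Gauss equation, $K$ is a smooth function of $s,c,\xi$ and the derivatives of $f$ up to second order. It thus defines a smooth map into $C^{0,1/2}(\mathbb D)$. At $s=0$ the surface has metric $c^{-2}e^{-2f/c}|d\xi|^2+O(f^2)$, and so
\begin{equation}
K(0,c,f)=c\,(\partial_1^2+\partial_2^2)f+O(f^2).
\end{equation}
The Dirichlet Laplacian is an isomorphism between these H\"older spaces~\cite{GT}. The implicit function theorem gives a solution $f(s,c)$ of $K=0$, smooth in $(s,c)$, with $f(0,c)=0$.

Fix a small $s>0$. Then $f$ and $\partial_cf$ are uniformly small, so the surfaces foliate a neighborhood of the origin. The equation is elliptic along these solutions. Interior Schauder estimates, applied to it and to its derivatives in $c$, show that $f$ is jointly smooth in $(\xi,c)$.

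We use the dilated hypersurface and its time translates as the slicing of $g$. Let $z=c-1$, and let $x,y$ be geodesic normal coordinates on each flat leaf, centered at $\xi=0$ and depending smoothly on $z$. The leaves $z=\mathrm{const}$ now have metric $dx^2+dy^2$. Write
\begin{equation}
\label{w}
\mathcal V=\nu\,dx\,dy\,dz,\qquad w(x,y,z)=\int_0^z\nu(x,y,z')\,dz' .
\end{equation}

The second step is to build the seed. Regard $(t_M,x,y,w)$ as Cartesian coordinates of Minkowski spacetime, and take the time $T=t_M-w+\epsilon z$. Its level sets have the metric
\begin{equation}
\label{plane}
\gamma'=dx^2+dy^2+\epsilon\,dz\,(2\,dw-\epsilon\,dz).
\end{equation}
This is positive definite if $\epsilon>0$ and $\epsilon(1+w_x^2+w_y^2)<2\nu$, which holds on compact sets for small $\epsilon$. It induces $dx^2+dy^2$ on the leaves, and $\mathcal V'=dx\,dy\,dw=\mathcal V$. Lemma~\ref{lem:leaf} with $l=1$ proves Theorem~\ref{thm:four}(a).

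\subsection{Global generation of the optical metric}

Choose the origin outside $C$, so that $C$ lies inside a shell $r_1\le r\le r_2$. Extend the data $(N,\gamma,W)$ from a neighborhood of $C$ to the shell by a partition of unity. Let $\gamma_r$ be the metric induced on the sphere of radius $r$.

We can choose the angular coordinates so that
\begin{equation}
\gamma_r=e^{2u}d\Omega^2
\end{equation}
with $u$ smooth on the shell. To see this, let $L_r$ be the conformal Killing operator of $\gamma_r$, which sends a vector field to the trace-free part of the Lie derivative of $\gamma_r$. It is elliptic. It is also surjective, because a sphere has no nonzero transverse traceless tensors. Hence $-L_r^*(L_rL_r^*)^{-1}$, applied to the trace-free part of $\partial_r\gamma_r$, gives a vector field smooth in $r$. Its flow makes the conformal class of $\gamma_r$ independent of $r$, and the uniformization theorem makes that class round.

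Write $\mathcal V=\nu\,dr\,dA$, where $dA$ is the round area element, and define $R$ by
\begin{equation}
\frac1R=1+\int_r^{r_2}\nu e^{-4u}\,dr' .
\end{equation}
Then $\partial_rR=R^2\nu e^{-4u}>0$. The metric $R^2e^{-2u}g$ induces $R^2d\Omega^2$ on the spheres, and its density is
\begin{equation}
R^4e^{-4u}\nu\,dr\,dA=R^2\,dR\,dA .
\end{equation}

For the seed we use the classical realization of conformally round metrics on a light cone~\cite{Brinkmann}. In the Minkowski metric $-dt_M^2+dR^2+R^2d\Omega^2$, take the time $T=t_M-R+\epsilon r$. Its level sets have the metric
\begin{equation}
\gamma'=R^2d\Omega^2+\epsilon\,dr\,(2\,dR-\epsilon\,dr).
\end{equation}
As before, this is positive definite for small $\epsilon>0$. The metrics on the spheres and the densities agree, so Lemma~\ref{lem:leaf} proves Theorem~\ref{thm:four}(b).

The optical metric is conformally invariant. Consequently, near any compact subset of $\mathbb R^3$, \emph{every Randers metric is obtained from the Euclidean metric by twice adding an exact form and then navigating}.

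\subsection{Global generation of the spacetime metric}

Extend the data from a neighborhood of $C$ to $\mathbb R^3$, with $\gamma$ Euclidean outside a compact set. Replace the coordinate $x$ by arc length along the $x$-lines, so that $\gamma_{xx}=1$. Define $w$ by Eq.~\eqref{w} and use the seed~\eqref{plane} near $C$. The two spatial metrics agree on the curves $(y,z)=\mathrm{const}$, and $\mathcal V'=\mathcal V$. Lemma~\ref{lem:leaf} with $l=2$ proves Theorem~\ref{thm:four}(c).

\section{Navigation number in arbitrary dimension}
\label{sec:num}

For $n\ge3$, let $m(n)$ be the largest integer $m$ with
\begin{equation}
\label{m}
\tfrac12\,m(m+3)\le2n+1 .
\end{equation}
We have $2\le m(n)<n$. Define the \emph{navigation number}
\begin{equation}
k(n)=n+1-m(n)=n+1-\left\lfloor\frac{\sqrt{16n+17}-3}{2}\right\rfloor .
\end{equation}
In spacetime dimensions $4,5,\dots,11$, its values are $2,2,3,4,4,5,6,6$. For large $n$ it equals $n-2\sqrt n+O(1)$.

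\begin{theorem}
\label{thm:num}
Let $g$ and $g'$ be stationary metrics of dimension $n+1\ge4$.
\begin{enumerate}
\item[(a)] If both are analytic, then near any point $g$ is generated by $k(n)$ navigations from a neighborhood of any given point of $g'$.
\item[(b)] Let both be smooth, with $g$ defined over an open subset of $\mathbb R^n$. There is an integer $d$ with the following property. For almost every symmetric matrix $P_{\mu\nu}(x)$ of polynomials of degree at most $d$, no open part of $g+P$ is generated from $g'$ by fewer than $k(n)$ navigations.
\end{enumerate}
\end{theorem}

Since $P$ can be arbitrarily small, the number $k(n)$ is optimal for every seed.

\subsection{Sufficiency}

We adapt Janet's induction for isometric embeddings~\cite{Janet,Cartan} to null submanifolds of a product, and add a volume constraint. Set $m=m(n)$ and $l=n-m$. On the product of the two spacetimes, use the metric $\langle\,,\rangle=g\oplus(-g')$, with connection $\nabla$ and curvature $\mathcal R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$.

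We seek an analytic map $Z=(X,X')$ into this product, depending on $(u^1,\dots,u^m,z^1,\dots,z^l)$. Subscripts $1,\dots,n$ denote derivatives with respect to these variables. The equations are
\begin{equation}
\label{goal}
\begin{aligned}
&\langle Z_a,Z_b\rangle=0\qquad(a,b\le m),\\
&J\equiv\vol_g(\partial_t,X_1,\dots,X_n)-\vol_{g'}(\partial_t,X'_1,\dots,X'_n)=0 .
\end{aligned}
\end{equation}
Suppose that $X$ and $X'$ parametrize spacelike hypersurfaces transverse to the Killing fields. Their time translates then define slicings that satisfy the hypotheses of Lemma~\ref{lem:leaf}. That lemma gives $l+1=k(n)$ navigations.

\subsubsection{Data at the origin}

Choose orthonormal bases $e_i$ and $e'_i$ of the two slices at the given points, with $e_n$ orthogonal to $W$. Orient the spacetimes by these bases, and prescribe
\begin{equation}
\label{origin}
Z_i(0)=E_i=(e_i,e'_i)\quad(i<n),\qquad Z_n(0)=\left(e_n+c\,e_m,\ \frac{N}{N'}\,e'_n\right).
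\end{equation}
Both components are then spacelike and transverse, and Eqs.~\eqref{goal} hold at the origin.

The function $J$ is linear in $Z_m$, so we can write it as $\langle\omega,Z_m\rangle$. Let $\varepsilon^i$ and $\varepsilon'^i$ be the dual bases, extended to annihilate $\partial_t$. At the origin, $\omega$ corresponds to the covector $N(\varepsilon^m-c\,\varepsilon^n,-\varepsilon'^m)$. Since $g^{-1}(\varepsilon^i,\varepsilon^j)=\delta^{ij}-W^iW^j/N^2$ and $W^n=0$, we have
\begin{equation}
\langle\omega,E_a\rangle=0\quad(a\le m),\qquad \langle\omega,\omega\rangle=N^2(c^2+\mathrm{const}).
\end{equation}
Choose $c$ so that $\langle\omega,\omega\rangle\neq0$.

Let $E$ be the span of $E_1,\dots,E_m$, and let $L=E\oplus\mathbb R\omega$. The scalar product on $L^\perp$ has kernel $E$. The quotient $U=L^\perp/E$ is therefore nondegenerate, and Eq.~\eqref{m} gives
\begin{equation}
\label{dimU}
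\dim U=2n+1-2m\ge\tfrac12\,m(m-1).
\end{equation}

\subsubsection{Induction}

For $j=0,\dots,m-1$, we construct an analytic map $Z(u^1,\dots,u^j,z)$ with three properties:
\begin{enumerate}
\item[(i)] its first derivatives at the origin are those in Eq.~\eqref{origin};
\item[(ii)] $\langle Z_a,Z_b\rangle=0$ for $a,b\le j$;
\item[(iii)] at the origin, the vectors $Z_{ab}=\nabla_aZ_b$ with $a\le b\le j$ lie in $L^\perp$ and project to a basis of a nondegenerate subspace $U_j\subset U$.
\end{enumerate}
For $j=0$, only (i) is a condition, and it is easily met.

Given such a map, put $s=u^{j+1}$ and let $a,b\le j$. We extend $Z$ off $s=0$ with an initial velocity $Y=Z_s|_{s=0}$ satisfying
\begin{equation}
\label{con}
\langle Y,Y\rangle=\langle Y,Z_a\rangle=\langle Y,Z_{ab}\rangle=0,
\end{equation}
and with the evolution equations
\begin{equation}
\label{evo}
\begin{aligned}
&\langle\nabla_sZ_s,Z_s\rangle=\langle\nabla_sZ_s,Z_a\rangle=0,\\
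&\langle\nabla_sZ_s,Z_{ab}\rangle=\langle\nabla_aZ_s,\nabla_bZ_s\rangle+\langle\mathcal R(Z_s,Z_a)Z_s,Z_b\rangle .
\end{aligned}
\end{equation}
At the origin, $Y=E_{j+1}$ solves Eq.~\eqref{con}, and the vectors $E_1,\dots,E_{j+1},Z_{ab}$ are independent by (iii). This has two consequences.

First, the implicit function theorem gives an analytic solution $Y$ of Eq.~\eqref{con}. Its first derivatives at the origin may be any solutions of the differentiated constraints.

Second, Eqs.~\eqref{evo} are linear equations of full rank for $\nabla_sZ_s$. We can solve them analytically for $\partial_s^2Z$, with any admissible value at the origin. The right-hand side involves only derivatives of $Z$ of total order at most two and of order at most one in $s$. The Cauchy-Kovalevskaya theorem therefore gives an analytic solution.

This solution satisfies (ii) for $j+1$. Indeed, the first line of Eq.~\eqref{evo} gives $\partial_s\langle Z_s,Z_s\rangle=0$, so $\langle Z_s,Z_s\rangle=0$. It follows that $\partial_s\langle Z_s,Z_a\rangle=\frac12\partial_a\langle Z_s,Z_s\rangle=0$, so $\langle Z_s,Z_a\rangle=0$. Using $\nabla_s\nabla_sZ_a=\nabla_a\nabla_sZ_s+\mathcal R(Z_s,Z_a)Z_s$, we also find
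\begin{equation}
\tfrac12\,\partial_s^2\langle Z_a,Z_b\rangle=-\langle\nabla_sZ_s,Z_{ab}\rangle+\langle\nabla_aZ_s,\nabla_bZ_s\rangle+\langle\mathcal R(Z_s,Z_a)Z_s,Z_b\rangle=0 .
\end{equation}
At $s=0$, both $\langle Z_a,Z_b\rangle$ and its derivative $-2\langle Y,Z_{ab}\rangle$ vanish. Hence $\langle Z_a,Z_b\rangle=0$ for all $s$.

It remains to arrange (iii) when $j\le m-2$. The new second derivatives at the origin are $\nabla_1Y,\dots,\nabla_jY$ and $\nabla_sZ_s$. The conditions on each of them require orthogonality to $E_1,\dots,E_{j+1}$ and prescribe its products with the $Z_{ab}$. We may therefore take these vectors in $L^\perp$. Their components in $U_j$ are then determined, while their components in $U_j^\perp\subset U$ are free. By Eq.~\eqref{dimU}, $\dim U_j^\perp\ge j+1$. We choose the free components to be $j+1$ members of an orthogonal basis of $U_j^\perp$. This completes the induction.

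\subsubsection{Volume condition}

In the last extension, $j=m-1$, we add $J=0$ to Eq.~\eqref{con} and $\partial_sJ=0$ to Eq.~\eqref{evo}. The added equations are linear in $Y$ and $\nabla_sZ_s$, respectively, with coefficient $\omega$. At the origin, $\omega$ is non-null and orthogonal to all the $E_a$ and $Z_{ab}$, so both systems still have full rank. The same argument now solves Eqs.~\eqref{goal}, which proves Theorem~\ref{thm:num}(a).

One can also keep the slicing of the seed fixed. In that case, replace the second factor by $(S',-\gamma')$ and $\vol_{g'}(\partial_t,\dots)$ by $N'\vol_{\gamma'}$. The proof is unchanged except that $\dim U=2n-2m$, which still suffices for $n=3$ and $m=2$. Thus, for an analytic four-dimensional metric, \emph{the first of the two navigations can be the classical Zermelo problem on Euclidean space}. This applies to all stationary vacuum and electrovacuum metrics where the Killing field is timelike, since they are analytic there~\cite{MzH,Tod}.

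\subsection{Necessity}

Suppose that a metric is generated on an open set by $k$ navigations, with times $T_1,\dots,T_k$ and $1\le k<k(n)$. The case $k=0$ is included by taking a zero wind. Each navigation preserves $\mathcal V$ and leaves the metric unchanged on $\ker dT_j$. The metric therefore agrees with the seed on the common level sets of the $T_j$.

On a smaller open set, the differentials $dT_j$ have constant rank $l+1\le k$. The common level sets then have dimension $m=n-l>m(n)$. After shrinking again, choose $l$ independent functions $z^a$ among the differences $T_j-T_k$. Complete them to a chart $(u,z)$ by $m$ of the coordinates $x^i$. There are only finitely many choices of $l$ and of these coordinates.

Write the metric in the form~\eqref{adm} with time $T_k$. The $uu$ block of $\gamma$ is determined by the seed, and $N$ is determined by $\mathcal V$. The metric is thus determined by the following functions of $x$ and their first derivatives:
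\begin{itemize}
\item the $l+1$ functions $T_k-t$ and $z^a$;
\item the $n+1$ functions $(F,\psi)$ in the identification $(t,x)\mapsto(t+F(x),\psi(x))$ with the seed;
\item the $n$ components of the wind;
\item the $\frac12n(n+1)-\frac12m(m+1)$ remaining components of $\gamma$.
\end{itemize}
Let $\mathcal N=\frac12(n+1)(n+2)$ be the number of metric components. The number of functions in this list is
\begin{equation}
\label{count}
\mathcal N+2n+1-\tfrac12\,m(m+3)\le\mathcal N-1 .
\end{equation}

The Taylor polynomial of order $d$ of the metric at $x$ depends smoothly on $x$ and on the Taylor polynomials of order $d+1$ of these functions. If the metric is $g+P$, these data determine $P$ smoothly. The matrices $P$ for which $g+P$ is so generated therefore lie in finitely many smooth images of manifolds of dimension at most
\begin{equation}
n+(\mathcal N-1)\binom{n+d+1}{n}.
\end{equation}
For large $d$ this is smaller than $\mathcal N\binom{n+d}{n}$, the dimension of the space of all $P$. These images have measure zero, which proves Theorem~\ref{thm:num}(b).

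For $n=3$ and $k=1$, the count~\eqref{count} is $8$ functions against $10$. An arbitrary conformal factor raises it only to $9$. Letting the seed range over all static spherically symmetric metrics adds only $O(d)$ Taylor coefficients, since they depend on functions of one variable. Hence a generic four-dimensional stationary metric is nowhere even conformal to a single navigation of such a seed. In particular, the number two is optimal in both Theorem~\ref{thm:four}(a) and Theorem~\ref{thm:four}(b).

\section{Conclusion}
\label{sec:con}

We have studied repeated Zermelo navigation with changes of synchronization between the steps. Whether two spacetimes are connected in this way reduces to matching their volume densities and their metrics on a family of leaves.

For rotating black holes the matching is explicit. Two radial winds produce the exact Kerr and Kerr-Newman metrics across their horizons, as well as the Newman-Janis transform of every metric with $-g_{tt}=g^{rr}=1-\mathcal Q^2$. Starting from (anti-)de Sitter spacetime, they produce the corresponding metrics with a cosmological constant.

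For general spacetimes, two navigations locally generate every smooth stationary metric in four dimensions. In higher dimensions, the optimal number for analytic metrics is $k(n)$. It follows that repeated navigation places no local restriction on a four-dimensional stationary geometry, so the field equations must enter through the choice of winds.

Three questions remain open here. We do not know whether the three navigations in Theorem~\ref{thm:four}(c) can be reduced to two. Above four dimensions, our upper bound assumes analyticity. Finally, our lower bound is generic, and it does not prove that the Kerr metric itself requires two navigations when the seed may be sliced arbitrarily.

\end{document}
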